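\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=25mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\def\al{\alpha}
\def\w{\wedge}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Lm{\Lambda}
\def\lm{\lambda}
\def\om{\omega}
\def\vp{\varphi}
\def\vt{\vartheta}
\def\ep{\varepsilon}
\def\Sp{\mathrm{Sp}}
\def\SU{\mathrm{SU}}
\def\G{\mathrm{G}}
\def\Spin{\mathrm{Spin}}
\def\kk{\mathfrak{k}}
\def\fsp{\mathfrak{sp}}
\def\ip{\mathbin{\lrcorner}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Deformed Spin(7)-instantons on asymptotically conical manifolds}
\author{Claude}
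\date{Autonomous unpublished manuscript}

\keywords{Exceptional holonomy, deformed Donaldson-Thomas connections, moduli spaces}
\subjclass[2020]{53C07, 53C29}

\begin{abstract}
We study deformed $\Spin(7)$-instantons on an arbitrary asymptotically conical $\Spin(7)$ manifold, with no symmetry assumptions. We show that at infinity they follow the gradient flow of an explicit quartic polynomial on the Lie algebra of symmetries of the link, and we construct solutions with polynomial and with logarithmic decay. As far as we know, these are the first non-flat examples on complete manifolds with holonomy equal to $\Spin(7)$. On the Bryant-Salamon manifold we determine the whole moduli space near the flat connection. It consists of a $10$-dimensional and a $3$-dimensional branch meeting in one point, and a generic bounded abelian $\Spin(7)$-instanton cannot be deformed.
\end{abstract}

\maketitle
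\tableofcontents

\section{Introduction}

In this paper we develop an existence and classification theory for deformed $\Spin(7)$-instantons on asymptotically conical (AC) $\Spin(7)$ manifolds. We find the law which governs them at infinity and we prove general existence results. We then use these to describe the moduli space on the Bryant-Salamon manifold \cite{BS}. We begin with the equations and with what was known about them.

Let $(M^8,\Phi)$ be a $\Spin(7)$ manifold. A connection on a Hermitian line bundle over $M$ is a deformed $\Spin(7)$-instanton, or a $\Spin(7)$ deformed Donaldson-Thomas connection, if its curvature $F$, regarded as a real $2$-form, solves
\begin{gather}
\pi^4_7(F\w F)=0,\label{d1}\\
\pi^2_7\Big(F-\frac16*F^3\Big)=0.\label{d2}
\end{gather}
Only the curvature appears here, so we shall call any smooth closed $2$-form solving (\ref{d1})-(\ref{d2}) a \textit{deformed instanton}. Likewise an \textit{instanton} is a closed $2$-form with $\pi^2_7F=0$. Exact forms correspond to connections on the trivial bundle. A form $F$ is a deformed instanton for $\lm^4\Phi$ if and only if $\lm^{-2}F$ is one for $\Phi$. Thus small curvature is the same as large volume, and in this regime one expects deformed instantons to resemble instantons.

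The equations go back to \cite{LL, MMMS} and describe the mirrors of Cayley cycles. The above form is due to Kawai-Yamamoto, who studied the moduli space on compact manifolds and showed that solutions minimise the Dirac-Born-Infeld action \cite{KYdef, KYvol}. Their K\"ahler counterpart, the deformed Hermitian Yang-Mills (dHYM) equation, has a well developed existence theory, see for instance \cite{Chen}. In exceptional geometry the known examples come from symmetry reductions. Lotay-Oliveira \cite{LO} and Fowdar \cite{FowG2} found deformed $\G_2$-instantons in this way. In \cite{Fow} Fowdar classified the $\SU(3)$-invariant deformed $\Spin(7)$-instantons on the hyperK\"ahler manifold $T^*\C\mathbb{P}^2$, and all of them turned out to be dHYM connections. For holonomy equal to $\Spin(7)$ he found a $3$-parameter family on the incomplete cone over a squashed $3$-Sasakian manifold. It involves the Lambert function, in contrast with his algebraic solutions on the hyperK\"ahler cone. He left open whether there is any non-flat smooth solution on the complete Bryant-Salamon manifold.

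\smallskip
\textbf{Statement of main results.}
Throughout, $(M,\Phi)$ is a complete connected torsion-free AC $\Spin(7)$ manifold. This means that outside a compact set $M=(R,\infty)\times\Sigma$, with $\Sigma$ compact and connected, and that for some $\nu>0$ and all $j$
\[
|\nabla^j(\Phi-\Phi_C)|=O(r^{-\nu-j}),\qquad \Phi_C=r^3dr\w\vp+r^4\psi .
\]
Here $\vp$ is a nearly parallel $\G_2$-structure on $\Sigma$, so $\psi=*\vp$ and $d\vp=4\psi$. We write $\av$ for the mean value over $\Sigma$. Let $\kk$ be the Lie algebra of vector fields on $\Sigma$ preserving $\vp$, with the norm $\|X\|^2=\av|X|^2$. For $X\in\kk$ with dual $1$-form $\al$ we set
\begin{equation}
F_X:=d(r^2\al),\qquad Q(X):=\frac14\av\Big(8|X|^4-3\big|d|X|^2\big|^2-\frac16*(\al\w d\al^3)\Big).\label{defQ}
\end{equation}
The form $F_X$ is an instanton on the cone whose norm is independent of $r$, and $Q$ is a quartic polynomial on $\kk$. Our first result shows that $Q$ controls all deformed instantons whose curvature tends to zero.

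\begin{Th}\label{thm1}
There is $\delta>0$ such that every deformed instanton $F$ on $M$ with $|F|\to0$ at infinity satisfies exactly one of the following.
\begin{enumerate}
\item $|F|=O(r^{-\delta})$. In this case, if $F$ is exact then $F=0$.
\item There is a curve $X(t)$ in $\kk\setminus\{0\}$, defined for large $t=\log r$, such that
\[
|F-F_{X(t)}|=o(\|X(t)\|),\qquad \dot X=-\nabla Q(X)+O(\|X\|^5).
\]
The direction $X/\|X\|$ approaches the set of critical points of $Q$ on the unit sphere at some level $Q_\infty\geq0$, and $(t\|X\|^2)^{-1}\to 8Q_\infty$.
\end{enumerate}
\end{Th}

So the curvature decays either polynomially or no faster than $(\log r)^{-1/2}$. Both cases occur:

\begin{Th}\label{thm2}\
\begin{enumerate}
\item There is $\ep>0$ such that every sufficiently small class in $H^2(M,\R)$ contains exactly one polynomially decaying deformed instanton with $\sup|F|\leq\ep$. In particular every Hermitian line bundle on $M$ carries a deformed $\Spin(7)$-instanton for $\lm^4\Phi$ once $\lm$ is large.
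\item If $X_0\in\kk\setminus\{0\}$ and $\nabla Q(X_0)=X_0/2$, then there are infinitely many exact deformed instantons on $M$ with $F=(\log r)^{-1/2}(F_{X_0}+o(1))$.
\item Such an $X_0$ exists if the cone has holonomy $\Spin(7)$ and $\kk$ contains a non-zero vector field of constant length.
\end{enumerate}
\end{Th}

The hypothesis of (3) holds for the squashed $7$-sphere and for the Aloff-Wallach links of the metrics in \cite{Chi, LehT}. Its proof shows that a unit vector field $X\in\kk$ has $Q(X)\geq0$, with equality only if the cone is K\"ahler. This accounts for the difference between $\Sp(2)$ and $\Spin(7)$ holonomy cones observed in \cite{Fow}.

Now let $M$ be the spinor bundle of $S^4$ with the Bryant-Salamon structure, which is preserved by $\Sp(2)\times\Sp(1)$. Here $H^2(M,\mathbb{Z})=0$ and the bounded instantons form the $13$-dimensional space $\kk=\fsp(2)\oplus\fsp(1)$. Recall that the comass of $F$ at a point is the largest value of $F$ on a pair of unit vectors.

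\begin{Th}\label{thm3}
On the Bryant-Salamon manifold the following hold.
\begin{enumerate}
\item The $\Sp(2)$-invariant deformed instantons form a family parametrised by $\R^3$. Their curvature along the zero section can be arbitrarily large.
\item A non-flat deformed instanton with $|F|\to0$ and with comass everywhere less than $1$ is invariant under exactly one of the two factors $\Sp(2)$ and $\Sp(1)$.
\item For small $\ep'>0$, the space of all deformed instantons with $\sup|F|<\ep'$, with the topology of locally uniform convergence, is homeomorphic to a neighbourhood of $0$ in
\[
\fsp(2)\cup\fsp(1)\ \subset\ \fsp(2)\oplus\fsp(1).
\]
\end{enumerate}
\end{Th}

Part (1) settles the problem left open in \cite[Section 6]{Fow}. In (2) and (3) the symmetry is a conclusion. They show that the moduli space is singular at the flat connection, and that it has a $10$-dimensional branch which the cohomogeneity one ansatz does not see. They also show that a bounded instanton with non-zero components in both $\fsp(2)$ and $\fsp(1)$ is not a limit of rescalings of deformed instantons with $\sup|F|\to0$. The nonlinear term therefore changes the dimension of the moduli space however large the volume is.

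The difficulty is that the linearised equation has a resonance at exactly the growth rate of the cubic term. To handle it we borrow two general ideas. Slowly decaying solutions were attached to positive critical points of a leading order polynomial by Adams-Simon \cite{AS}. Truncating the nonlinearity and solving in a space of slowly growing sections is the centre manifold method for elliptic equations \cite{Kir}.

\smallskip
\textbf{Organisation of paper.}
In Section \ref{sec2} we collect the linear algebra that we need and we derive $Q$. In Section \ref{sec3} we prove estimates for closed $2$-forms which are nearly instantons. In Section \ref{sec4} we apply these to prove Theorems \ref{thm1} and \ref{thm2}. In Section \ref{sec5} we compute $Q$ for the squashed sphere and prove Theorem \ref{thm3}.

\section{Preliminaries}\label{sec2}

\textbf{$\Spin(7)$-structures.}
We use the conventions of \cite[Section 2]{KYdef} and we abbreviate $\pi^2_7$ to $\pi_7$. We have $\Lm^2=\Lm^2_7\oplus\Lm^2_{21}$ with $\Lm^2_{21}\cong\mathfrak{spin}(7)$, and for any $2$-form $b$
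\begin{equation}
*(b\w\Phi)=4\pi_7b-b,\qquad *(b\w b\w\Phi)=4|\pi_7b|^2-|b|^2.\label{bbPhi}
\end{equation}
By \cite[Proposition 3.3]{KYdef}, equation (\ref{d2}) implies (\ref{d1}) if $*F^4\neq24$, and in particular if $F$ is small. We shall also use the following known normal form, cf. \cite{KYdef}.

\begin{Lemma}\label{normal}
A $2$-form $F$ solves (\ref{d1})-(\ref{d2}) at a point if and only if there is a unitary coframe $dz_1,\dots,dz_4$ such that, with $\varpi_j=\frac i2dz_j\w d\bar z_j$ and $\om=\sum\varpi_j$,
\[
\Phi=\tfrac12\om^2+\mathrm{Re}\,dz_{1234},\qquad F=\sum\lm_j\varpi_j,\qquad \mathrm{Im}\prod(1+i\lm_j)=0 .
\]
\end{Lemma}
\begin{proof}
Write $F=F_7+F_{21}$. Only the cross term of $F\w F$ has a component in $\Lm^4_7$, and $\R^7$ occurs exactly once in $\Lm^2_{21}\otimes\Lm^2_7$, see \cite[Section 2]{KYdef}. Hence (\ref{d1}) is equivalent to $[F_{21},F_7]=0$. Every element of $\mathfrak{spin}(7)$ annihilates some non-zero vector of $\Lm^2_7$, and the stabiliser of such a vector is $\SU(4)$. So (\ref{d1}) holds exactly when $F\in\R\om\oplus\mathfrak{su}(4)$ for an $\SU(4)$-structure inducing $\Phi$. After diagonalising $F$, equation (\ref{d2}) reads $\sum\lm_j=\sum_{i<j<k}\lm_i\lm_j\lm_k$.
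\end{proof}

The comass of $F$ is $\max|\lm_j|$. The next lemma concerns the linearisation of (\ref{d2}).

\begin{Lemma}\label{tame}
Suppose that $F$ solves (\ref{d1})-(\ref{d2}) at a point and has comass less than $1$. If $b\neq0$ and
\begin{equation}
\pi_7\big(b-\tfrac12*(F^2\w b)\big)=0,\label{lin}
\end{equation}
then $*(b\w b\w\Phi)<0$.
\end{Lemma}
\begin{proof}
The angles $\theta_j=\arctan\lm_j$ lie in $(-\pi/4,\pi/4)$, so they sum to zero by Lemma \ref{normal}. Split $\Lm^2$ orthogonally into the span of the $\varpi_j$, the off-diagonal $(1,1)$-forms, and the six planes spanned by
\[
u=\mathrm{Re}(\zeta\, dz_{ij}),\qquad u'=\mathrm{Re}(\bar\zeta\, dz_{kl}),
\]
where $\zeta\in\{1,\sqrt{-1}\}$ and $(i,j,k,l)$ is an even permutation. Both $\pi_7$ and $*(F^2\w\cdot)$ preserve this splitting, so we may treat the summands separately. The off-diagonal $(1,1)$-forms lie in $\Lm^2_{21}$ and there the claim is clear.

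For $b=\sum b_j\varpi_j$ we have $*(b\w b\w\Phi)=(\sum b_j)^2-\sum b_j^2$, and (\ref{lin}) reads $\sum b_j\cos^2\theta_j=0$. Thus $\sum b_j=\sum(1-\frac43\cos^2\theta_j)b_j$. These coefficients have modulus at most $1/3$, so $(\sum b_j)^2\leq\frac49\sum b_j^2$.

Finally let $b=xu+x'u'$. Since $u+u'\in\Lm^2_7$ and $u-u'\in\Lm^2_{21}$, we have $*(b\w b\w\Phi)=2(x^2+4xx'+x'^2)$. Equation (\ref{lin}) reads $x(1-\lm_k\lm_l)+x'(1-\lm_i\lm_j)=0$. As $\cos(\theta_i+\theta_j)=\cos(\theta_k+\theta_l)>0$, this gives
\[
-\frac{x}{x'}=\frac{\cos\theta_k\cos\theta_l}{\cos\theta_i\cos\theta_j}\in\Big(\frac12,2\Big),
\]
and in this range $x^2+4xx'+x'^2<0$.
\end{proof}

\textbf{Nearly parallel $\G_2$-structures.}
The link $\Sigma$ has $\mathrm{Ric}=6g$, and so $b_1(\Sigma)=0$. For a $1$-form $a$ put $\curl a=*(da\w\psi)$. Since $d\psi=0$, this operator is symmetric, kills exact forms and has coclosed image. Its restriction to coclosed forms is a summand of the elliptic operator $(f,a)\mapsto(d^*a,df+\curl a)$. Hence
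\[
P:=\curl+2,\quad\text{acting on coclosed $1$-forms,}
\]
is self-adjoint with discrete spectrum. Every $2$-form $c$ satisfies $*(c\w c\w\vp)=|c\w\psi|^2-|c|^2$. Taking $c=da$ and integrating by parts we get
\begin{equation}
\|da\|^2=\|\curl a\|^2-4\langle a,\curl a\rangle=\|Pa\|^2-8\langle a,Pa\rangle+12\|a\|^2.\label{da}
\end{equation}
Bochner's formula says that $\|da\|^2\geq12\|a\|^2$ for coclosed $a$, with equality exactly when $a$ is dual to a Killing field. So $P$ has no eigenvalue in $(0,8)$ and its kernel consists of Killing fields.

Let $t=\log r$. A $2$-form on the cone can be written as $b=r^2(dt\w e+c)$, where $e(t)$ and $c(t)$ are forms on $\Sigma$, and then $|b|^2=|e|^2+|c|^2$. The space $\Lm^2_7$ of $\Phi_C$ consists of the forms $\beta_Y=r^2(dt\w Y^\flat+Y\ip\vp)$, and
\begin{equation}
\langle b,\beta_Y\rangle=h(b)(Y),\qquad\text{where}\quad h(b):=e+*(c\w\psi).\label{defh}
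\end{equation}
For a Killing field $X$ with dual $\al$ we have $h(d(r^2\al))=P\al$. Now $X$ preserves $\Phi_C$ exactly when $d(r^2\al)\in\Lm^2_{21}$. Identifying vector fields and $1$-forms, we conclude that $\ker P=\kk$. We denote by $\Pi$ the orthogonal projection onto $\kk$.

\smallskip
\textbf{The quartic $Q$.}
The next computation is the origin of (\ref{defQ}).

\begin{Prop}\label{cubic}
For $X\in\kk$ we have $\Pi\, h(\frac16*F_X^3)=-\nabla Q(X)$, where $*$ is the Hodge star of the cone.
\end{Prop}
\begin{proof}
Both sides are equivariant under the automorphism group of $\vp$, so both commute with $X$. It therefore suffices to pair them with an element $Y\in\kk$ commuting with $X$. Put $f=|X|^2$ and $k=\langle X,Y\rangle$, so that $Y\ip d\al=-dk$. Expanding $\beta_Y\w F_X^3$ gives
\[
h(\tfrac16*F_X^3)(Y)\vol_\Sigma=\tfrac16Y^\flat\w d\al^3+\al\w(Y\ip\vp)\w d\al^2 .
\]
The $8$-form $\al\w\vp\w d\al^2$ vanishes on $\Sigma$, and contracting it with $Y$ yields
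\[
\al\w(Y\ip\vp)\w d\al^2=k\,\vp\w d\al^2-2\,dk\w\al\w\vp\w d\al .
\]
We integrate by parts, using $d\vp=4\psi$ and $\al\w d\al\w\psi=-2f\vol_\Sigma$:
\[
\int_\Sigma\al\w(Y\ip\vp)\w d\al^2=\int_\Sigma k\,(3\vp\w d\al^2+16f\vol_\Sigma).
\]
Bochner's formula for a Killing field reads $|d\al|^2=12f-\Delta f$, where $\Delta=d^*d$. Thus $*(\vp\w d\al^2)=4f-|d\al|^2=\Delta f-8f$, and
\[
\langle h(\tfrac16*F_X^3),Y\rangle=\av\big(\tfrac16*(Y^\flat\w d\al^3)+3\langle df,dk\rangle-8fk\big)=-dQ_X(Y).\qedhere
\]
\end{proof}

\begin{Prop}\label{unit}
If $X\in\kk$ has constant length $1$ then $Q(X)\geq0$. If equality holds then the cone is K\"ahler.
\end{Prop}
\begin{proof}
We have $X\ip d\al=0$ and $|d\al|^2=12$. At any point $F_X\in\mathfrak{spin}(7)$ is conjugate to $\sum\mu_j\varpi_j$ with $\sum\mu_j=0$. The plane $dt\w\al$ contributes some $\mu_j=\pm2$. Changing all four signs if necessary, we may take $\mu_4=2$. Then
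\[
\mu_1+\mu_2+\mu_3=-2,\qquad\mu_1^2+\mu_2^2+\mu_3^2=12,\qquad \mu_1\mu_2\mu_3=\tfrac16*(\al\w d\al^3).
\]
The integrand in (\ref{defQ}) is therefore $8-\mu_1\mu_2\mu_3=(2-\mu_1)(2-\mu_2)(2-\mu_3)$. From $(\mu_1+\mu_2)^2\leq2(\mu_1^2+\mu_2^2)$ we get $\mu_3\leq2$, with equality only if $\mu_1=\mu_2=-2$, and similarly for $\mu_1$ and $\mu_2$. So $Q(X)\geq0$. If $Q(X)=0$ then $|\mu_j|=2$ everywhere, which means that $X$ defines a K-contact structure. A compact K-contact Einstein manifold is Sasakian by \cite{BG}.
\end{proof}

\section{$\Spin(7)$-instantons on asymptotically conical manifolds}\label{sec3}

In this section we study closed $2$-forms $b$ for which $\pi_7b$ is small compared to $b$. This covers at once instantons, small deformed instantons, their differences and their Lie derivatives.

We write $\|b\|_t$ and $\|b\|_{\geq T}$ for the $L^2$ norms on $[t,t+1]\times\Sigma$ and $[T,\infty)\times\Sigma$, taken with the pointwise norm of the cone and the product measure. Let $b=r^2(dt\w e+c)$ be closed and locally in $W^{1,2}$. The class of $r^2c(t)$ in $H^2(\Sigma,\R)$ is independent of $t$. As $\curl$ is invertible on coclosed forms, this class has a unique representative $\kappa$ with $\kappa\w\psi=0$. So we can write
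\[
c=da(t)+e^{-2t}\kappa,\qquad d^*a=0,\qquad \|a\|+\|da\|+e^{-2t}\|\kappa\|\leq C\|c\|.
\]
The equation $db=0$ says that $e-\dot a-2a$ is closed, hence exact. Therefore
\begin{equation}
\dot a+Pa=\text{the coclosed part of }h(b).\label{evol}
\end{equation}
We set $x(t)=\Pi a(t)$ and $X_b(t)=\int_t^{t+1}x(s)\,ds$. Then $\|X_b(t)\|\leq C\|b\|_t$ and
\begin{equation}
\dot x=\Pi h(b),\qquad \dot X_b(t)=\int_t^{t+1}\Pi h(b)\,ds.\label{Xdot}
\end{equation}

\begin{Lemma}\label{weight}
Let $I$ be a compact interval containing no non-zero eigenvalue of $P$, and let $w(t)>0$ be locally Lipschitz with $(\log w)'\in I$. Suppose that $b$ is closed, that $\|wb\|_{\geq T}<\infty$, and that $\kappa=0$ or $I\subset(-\infty,2)$. Then
\[
\|w(b-F_{x(\cdot)})\|_{\geq T}\leq C\big(\|wh(b)\|_{\geq T}+w(T)\|b\|_T\big),
\]
where $C$ depends only on $\Sigma$ and $I$. If $0\notin I$, the same bound holds for $\|wb\|_{\geq T}$.
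\end{Lemma}
\begin{proof}
Let $\chi(t)$ increase from $0$ at $T$ to $1$ at $T+1$. Let $a_\lm$ and $h_\lm$ be the components of $a$ and $h(b)$ in the $\lm$-eigenspace of $P$. By (\ref{evol}), $u=\chi wa_\lm$ lies in $W^{1,2}(\R)$ and solves
\[
\dot u+(\lm-(\log w)')u=w(\chi h_\lm+\dot\chi a_\lm).
\]
Pairing with $u$ and integrating gives $\mathrm{dist}(\lm,I)\|u\|_{L^2}\leq\|w(\chi h_\lm+\dot\chi a_\lm)\|_{L^2}$. For eigenvalues outside $I$ we have $1+|\lm|\leq C\,\mathrm{dist}(\lm,I)$. Summing over $\lm$ we obtain the required bound for $\chi wPa$, and also for $\chi wa$ if $0\notin I$. The two components of $b-F_x$ are $h(b)-\curl(a-x)$ and $d(a-x)+e^{-2t}\kappa$. By (\ref{da}) their norms on each slice are at most $C(\|h(b)\|+\|Pa\|+e^{-2t}\|\kappa\|)$. The term in $\kappa$ and the region $[T,T+1]$ each contribute at most $Cw(T)\|b\|_T$.
\end{proof}

We denote by $W_{k,\gamma}$ the weighted Sobolev space on $M$ with norm $\sum_{j\leq k}\|r^{j-\gamma}\nabla^jb\|_{L^{10}(r^{-8}\vol)}$, where $r$ is extended to a positive function. Elements of $W_{1,\gamma}$ are continuous and $O(r^\gamma)$. The operator
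\[
D=(d^*,\pi_7d):W_{k+1,\gamma+1}(\Lm^1)\to W_{k,\gamma}(\Lm^0\oplus\Lm^2_7)
\]
is, up to constant factors, the Dirac operator. It is Fredholm for $\gamma$ outside a discrete set, and its cokernel consists of harmonic spinors which are $O(r^{-8-\gamma})$, see \cite{LM} and \cite[Section 2]{LehD}. For $\gamma>-8$ these vanish by the Lichnerowicz formula and the maximum principle.

We now fix $0<\delta<\min(\nu,1/4)$ such that $P$ has no non-zero eigenvalue in $[-4\delta,4\delta]$ and $D$ is Fredholm for $\gamma=\pm\delta/2$. Composing a right inverse of $D$ with $d$, we get bounded operators
\begin{equation}
R_\pm:W_{k,\pm\delta/2}(\Lm^2_7)\to W_{k,\pm\delta/2}(\Lm^2)\quad(k=0,1),\qquad \pi_7R_\pm=\mathrm{Id},\label{Rpm}
\end{equation}
with values in the exact forms. Since $h$ vanishes on the space $\Lm^2_{21}$ of the cone, we also have
\begin{equation}
h(b)=h(\pi_7b)+O(e^{-\delta t}|b|).\label{hpi}
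\end{equation}

We call $b$ an \textit{$\eta$-instanton} on a region if there it is closed, locally in $W^{1,2}$, and satisfies $|\pi_7b|\leq\eta|b|$ and $\|b\|_t=O(e^{\delta t/2})$.

\begin{Prop}\label{slave}
There are $\eta_0,T_0,C>0$ with the following property. Let $\eta\leq\eta_0$ and $T\geq T_0$, and let $b$ be an $\eta$-instanton on $\{t\geq T\}$. Put $X=X_b$ and
\[
m(t)=\|X(t)\|+e^{-\delta(t-T)}\|b\|_T.
\]
Then for all $s,t\geq T$
\begin{gather}
\|b\|_s\leq Ce^{\delta|s-t|}m(t),\label{e1}\\
\|b-F_{X(t)}\|_t\leq C\|e^{-4\delta|\cdot-t|}h(b)\|_{\geq T}+Ce^{-3\delta(t-T)}m(t),\label{e2}\\
\|\dot X(t)\|\leq C(\eta+e^{-\delta t})m(t).\label{e3}
\end{gather}
Moreover, if $m<2\|X\|$ at one time, then this holds at all later times. If it never holds, then $\|b\|_t=O(e^{-\delta t})$.
\end{Prop}

We say that $b$ is \textit{slow} in the first case and \textit{fast} in the second.

\begin{proof}
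Fix $t$ and let $w(s)=e^{-\gamma|s-t|}$ with $\gamma\in\{\delta,4\delta\}$. We have
\[
w(s)\|x(s)-x(t)\|\leq\Big|\int_t^se^{-\gamma|s-s'|}w(s')\|\dot x(s')\|\,ds'\Big|,\qquad \|x(t)-X(t)\|\leq\int_t^{t+1}\|\dot x\|.
\]
By Young's inequality and (\ref{Xdot}), $\|w(x-X(t))\|_{\geq T}\leq C\|wh(b)\|_{\geq T}$. Together with Lemma \ref{weight} this gives
\[
\|w(b-F_{X(t)})\|_{\geq T}\leq C\big(\|wh(b)\|_{\geq T}+e^{-\gamma(t-T)}\|b\|_T\big).
\]
For $\gamma=4\delta$ we obtain (\ref{e2}). By (\ref{hpi}) we have $|h(b)|\leq C(\eta+e^{-\delta s})|b|$. So for $\gamma=\delta$, with $\eta_0$ small and $T_0$ large, the term in $h(b)$ can be absorbed. This leaves $\|wb\|_{\geq T}\leq Cm(t)$, which implies (\ref{e1}). Then (\ref{e3}) follows from (\ref{Xdot}).

We may assume that $C(\eta_0+e^{-\delta T_0})\leq\delta/4$ in (\ref{e3}). The inequality $m<2\|X\|$ means that $e^{\delta(t-T)}\|X\|>\|b\|_T$. While it holds we have $\|\dot X\|\leq\frac\delta2\|X\|$, so $e^{\delta t}\|X\|$ increases and the inequality persists. If it never holds then $m=O(e^{-\delta t})$, and we conclude by (\ref{e1}).
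\end{proof}

\begin{Lemma}\label{fast}
Let $b$ be a smooth exact $2$-form on $M$. Suppose that $\|b\|_t=O(e^{-\gamma t})$ for some $\gamma>0$ and that $|\pi_7b|\leq o(1)|b|$ at infinity. Then $\|b\|_t=O(e^{-5t})$ and $\int_Mb\w b\w\Phi=0$. If $b$ is bounded then also $\int_Mb^4=0$.
\end{Lemma}
\begin{proof}
We have $\kappa=0$ and we may assume $\gamma<5$. The interval $I=[\gamma/2,5]$ contains no eigenvalue of $P$. Apply Lemma \ref{weight} with $w=\min(e^{5t},Ne^{\gamma t/2})$, take $T$ so large that the term in $h(b)$ is absorbed, and let $N\to\infty$. This proves the decay, and so both integrals converge. On a slice, any primitive of $b$ differs from $r^2a$ by an exact form. By Stokes' theorem, the two integrals over $\{r\leq e^t\}$ are thus bounded by $Ce^{8t}\|c(t)\|^2$. This tends to zero along a sequence $t\to\infty$.
\end{proof}

\begin{Prop}\label{linear}
Let $\mathcal{H}$ be the space of exact instantons in $W_{0,\delta/2}$. Then $V\mapsto\lim_{t\to\infty}X_V(t)$ is an isomorphism from $\mathcal{H}$ to $\kk$.
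\end{Prop}
\begin{proof}
Instantons are closed and coclosed by (\ref{bbPhi}), hence smooth. By (\ref{e3}) with $\eta=0$ the limit exists, and it is non-zero if $V$ is slow. If $V$ is fast then Lemma \ref{fast} and (\ref{bbPhi}) give $\int_M|V|^2=0$. So the map is injective. Given $X\in\kk$, let $b=d(\chi r^2\al)$, where $\chi$ is a cut-off function equal to $1$ near infinity. Then $\pi_7b=O(r^{-\nu})$, and $b-R_-\pi_7b$ is an element of $\mathcal{H}$ with limit $X$.
\end{proof}

\begin{Lemma}\label{global}
There are $\eta_1>0$ and $T_1>T_0+1$ with the following property. Let $\eta\leq\eta_1$ and let $b\in W_{1,\delta/2}$ be a non-zero exact $\eta$-instanton on all of $M$. Define $m$ with $T=T_0$. Then for $s,t\geq T_1$
\[
\|b\|_{W_{0,\delta/2}}\leq C\|X_b(T_1)\|,\qquad m(t)<2\|X_b(t)\|,\qquad\|X_b(s)\|\leq Ce^{C\eta|s-t|}\|X_b(t)\|,
\]
where $C$ is independent of $b$ and $\eta$.
\end{Lemma}
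\begin{proof}
In this proof, norms of $2$-forms without a subscript are taken in $W_{0,\delta/2}$. By Proposition \ref{linear} there is $c>0$ such that $\|X_V(T_1)\|\geq2c\|V\|$ for all $V\in\mathcal{H}$ and all large $T_1$. Fix such a $T_1$ for which also $e^{-\delta(T_1-T_0)}\|b\|_{T_0}<c\|b\|$ for all $b\neq0$. The form $V=b-R_+\pi_7b$ lies in $\mathcal{H}$ and $\|b-V\|\leq C\eta\|b\|$. So $\|X_b(T_1)\|\geq c\|b\|$ if $\eta_1$ is small. This proves the first claim, and also the second one at $t=T_1$, hence for all $t\geq T_1$. The third now follows by integrating (\ref{e3}).
\end{proof}

\section{Deformed $\Spin(7)$-instantons on asymptotically conical manifolds}\label{sec4}

In this section we prove Theorems \ref{thm1} and \ref{thm2}. We first cut off the nonlinear term so that all slowly growing solutions can be parametrised by $\kk$. We then use the flow of $Q$ to find solutions which never feel the cut-off.

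Let $\chi$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
\[
N_\ep(F)=\tfrac16\chi(|F|/\ep)\,\pi_7*F^3.
\]
Then $|N_\ep(F)|\leq C|F|^3$ and $N_\ep$ has Lipschitz constant at most $C\ep^2$. As $\Phi$ is parallel, we also have $|\nabla N_\ep(F)|\leq C\ep^2|\nabla F|$. A \textit{truncated solution} is a closed form $F$, locally in $W^{1,10}$, with $\pi_7F=N_\ep(F)$ and $\|F\|_t=O(e^{\delta t/2})$. Truncated solutions and their differences are $C\ep^2$-instantons. The constants $C$ below do not depend on $\ep$, and $\ep$ is always assumed to be sufficiently small.

\begin{Lemma}\label{reg}
A truncated solution on $\{t\geq T\}$ satisfies, for $t\geq T+1$,
\[
\sup_{[t,t+1]\times\Sigma}|F|+\|r\nabla F\|_{L^{10}([t,t+1]\times\Sigma)}\leq C(\|F\|_{t-1}+\|F\|_t+\|F\|_{t+1}).
\]
The analogous interior estimate holds on compact subsets of $M$. If $|F|\leq\ep$ then $F$ is a smooth deformed instanton.
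\end{Lemma}
\begin{proof}
By (\ref{bbPhi}) a closed form satisfies $d^*F=4d^*\pi_7F$. Hence $|(d+d^*)F|\leq C\ep^2|\nabla F|$. Rescale the annulus to unit size and apply the $L^q$ estimate for $d+d^*$ to a cut-off of $F$. The term $C\ep^2|\nabla F|$ is absorbed, so the $L^q$ norm controls the interior $W^{1,q}$ norm. Doing this for $q=2,\frac83,4,6,10$ and using the Sobolev embeddings proves the estimate. The system $dF=0$, $d^*F=4d^*N_\ep(F)$ is elliptic, so $F$ is smooth. If $|F|\leq\ep$ then (\ref{d2}) holds, and it implies (\ref{d1}).
\end{proof}

\subsubsection{The flow at infinity}

\begin{Prop}\label{flow}
Let $F$ be a truncated solution on $\{t\geq T\}$, where $T\geq T_0$, and define $X=X_F$ and $m$ as in Proposition \ref{slave}. For $t\geq T+1$ we have $|F|\leq Cm(t)$ on $[t,t+1]\times\Sigma$ and
\begin{equation}
\|F-F_{X(t)}\|_t\leq C(m^2+e^{-\delta(t-T)})m.\label{close}
\end{equation}
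If moreover $|F|\leq\ep$ on $[t,t+1]\times\Sigma$, then
\begin{equation}
\|\dot X+\nabla Q(X)\|\leq C(m^4+e^{-\delta(t-T)})m.\label{ode}
\end{equation}
\end{Prop}
\begin{proof}
By (\ref{e1}) and Lemma \ref{reg}, $|F|\leq Ce^{\delta|s-t|}m(t)$ on the slice at any time $s\geq T+1$. On that slice (\ref{hpi}) gives
\[
|h(F)|\leq C(|F|^3+e^{-\delta s}|F|)\leq Ce^{3\delta|s-t|}\big(m(t)^2+e^{-\delta t}\big)m(t).
\]
Now (\ref{close}) follows from (\ref{e2}) applied on $\{t\geq T+1\}$. By (\ref{e1}), this change of $T$ increases $m$ by at most a constant factor.

Where $|F|\leq\ep$ we have $h(F)=h(\frac16*F^3)+O(e^{-\delta t}m)$, with $*$ the Hodge star of the cone. We insert this in (\ref{Xdot}). Replacing $F$ by $F_{X(t)}$ causes an error of at most $Cm^2\|F-F_{X(t)}\|_t$. So (\ref{ode}) follows from (\ref{close}) and Proposition \ref{cubic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
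For large $T$ the form $F$ is a truncated solution on $\{t\geq T\}$ with $|F|\leq\ep$.

Suppose first that $F$ is fast. Then $|F|=O(r^{-\delta})$ by Lemma \ref{reg}. If $F$ is exact, we argue as in the compact case \cite{KYvol}. By Lemma \ref{normal} the continuous function
\[
1-\tfrac12*(F^2\w\Phi)+\tfrac1{24}*F^4=\mathrm{Re}\prod(1+i\lm_j)
\]
equals $\pm\prod(1+\lm_j^2)^{1/2}$. It tends to $1$ at infinity, so the sign is $+$ everywhere. Lemma \ref{fast} now gives $\int_M(\prod(1+\lm_j^2)^{1/2}-1)=0$, and thus $F=0$.

Suppose next that $F$ is slow, and put $\rho=\|X\|$. Then $\rho\to0$ and $m<2\rho$ for large $t$. By (\ref{close}) and Lemma \ref{reg}, on $[t,t+1]\times\Sigma$ the form $F-F_{X(t)}$ is $o(\rho)$ in $L^2$ and $O(\rho)$ in $W^{1,10}$. Hence it is uniformly $o(\rho)$. By (\ref{ode}) we have $|\frac{d}{dt}\rho^{-2}|\leq C+Ce^{-\delta(t-T)}\rho^{-2}$, and so $\rho^{-2}=O(t)$. This excludes (1), and it shows that the error in (\ref{ode}) is $O(\rho^5)$.

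The new time $\tau=\int\rho^2dt$ tends to infinity, and the direction $\theta=X/\rho$ satisfies
\[
\frac{d\theta}{d\tau}=-\nabla^SQ(\theta)+o(1),\qquad\frac{d}{d\tau}Q(\theta)=-\|\nabla^SQ(\theta)\|^2+o(1),
\]
where $\nabla^S$ is the gradient on the unit sphere. For large $\tau$, the function $Q(\theta)$ can cross a given regular value only downwards. Regular values are dense, so $Q(\theta)$ has a limit $Q_\infty$. It follows that $\int_\tau^{\tau+1}\|\nabla^SQ(\theta)\|^2\to0$, and by uniform continuity $\nabla^SQ(\theta)\to0$. Finally $\frac{d}{dt}\rho^{-2}=8Q(\theta)+o(1)$. Hence $(t\rho^2)^{-1}\to8Q_\infty$, and in particular $Q_\infty\geq0$.
\end{proof}

When $Q$ is non-degenerate, decay of the curvature is automatic for small solutions:

\begin{Lemma}\label{gap}
Suppose that $\nabla Q$ vanishes only at $0$. Then there is $\ep'>0$ such that every deformed instanton with $\limsup|F|<\ep'$ satisfies $|F|\to0$.
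\end{Lemma}
\begin{proof}
We may assume that $F$ is slow. Since $\|\nabla Q(X)\|\geq c\|X\|^3$ and $\|X\|\leq C\ep'$, the estimate (\ref{ode}) gives $\frac{d}{dt}Q(X)\leq-\frac12c^2\|X\|^6+Ce^{-\delta(t-T)}$ for large $t$. So $\|X\|^6$ is integrable. As $\dot X$ is bounded, $X\to0$ and hence $|F|\to0$.
\end{proof}

\subsubsection{Existence of solutions}

Let $\mathcal{S}$ be the set of exact truncated solutions on $M$ which lie in $W_{1,\delta/2}$, with the topology of $W_{0,\delta/2}$.

\begin{Prop}\label{param}
For each $t\geq T_1$ the map $F\mapsto X_F(t)$ is a homeomorphism from $\mathcal{S}$ to $\kk$. Every $F\in\mathcal{S}$ satisfies
\begin{equation}
\sup_M|F|\leq C\sup_{t\geq T_1}\|X_F(t)\|,\label{supF}
\end{equation}
and at any time $t\geq T_1$ at which $\|X_F\|$ is sufficiently small,
\begin{equation}
\|\dot X_F+\nabla Q(X_F)\|\leq C(\|X_F\|^4+e^{-\delta t})\|X_F\|.\label{ode2}
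\end{equation}
\end{Prop}
\begin{proof}
For $V\in\mathcal{H}$ the map $F\mapsto V+R_+N_\ep(F)$ is a contraction of $W_{0,\delta/2}$, and it preserves a large ball in $W_{1,\delta/2}$. Its fixed point therefore lies in $\mathcal{S}$. This defines a homeomorphism $\mathcal{H}\to\mathcal{S}$, with inverse $F\mapsto F-R_+\pi_7F$. Applying Lemma \ref{global} to a difference $F-F'$ gives
\[
\|F-F'\|_{W_{0,\delta/2}}\leq C(t)\|X_F(t)-X_{F'}(t)\|.
\]
So the continuous map $F\mapsto X_F(t)$ is injective with closed image. Since $\dim\mathcal{H}=\dim\kk$, it is a homeomorphism by invariance of domain. The two estimates follow from Lemma \ref{global} applied to $F$, together with Lemma \ref{reg} and Proposition \ref{flow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(1) Each class in $H^2(M,\R)$ has a representative $b$ which is pulled back from $\Sigma$ near infinity, and we choose it to depend linearly on the class. As $|b|=O(r^{-2})$, the instanton $V=b-R_-\pi_7b$ lies in $W_{1,-\delta/2}$. As above, the equation $F=V+R_-N_\ep(F)$ has a solution with $\|F\|_{W_{1,-\delta/2}}\leq2\|V\|_{W_{1,-\delta/2}}$. If the class is small then $|F|\leq\ep$, so $F$ is a deformed instanton. The difference $b'$ of two solutions as in the statement satisfies the hypotheses of Lemma \ref{fast}, and $|\pi_7b'|\leq|b'|/4$. So $b'=0$ by (\ref{bbPhi}).

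(2) We use the shooting method of Wa\.zewski \cite{Waz}. Choose $\beta\in(0,1)$ such that the symmetric operator $B=\beta+\frac12-\Hess Q(X_0)$ is invertible. Let $t_0$ be large and put $t_1=\frac4\delta\log t_0$ and $\sigma=t+t_0$. Then $\sigma^2e^{-\delta t}\leq1$ for $t\geq t_1$. For $F\in\mathcal{S}$ we define
\[
z=\sigma^\beta(\sigma^{1/2}X_F-X_0).
\]
Whenever $t\geq t_1$ and $\|z\|\leq2$, the estimate (\ref{ode2}) and the equation $\nabla Q(X_0)=X_0/2$ give
\[
\sigma\dot z=Bz+O(\sigma^{-\beta}+\sigma^{\beta-1}).
\]
Write $z=z_++z_-$ according to the sign of the eigenvalues of $B$, and consider the box $\|z_\pm\|\leq1$. For $t_0$ large, $\|z_+\|$ is strictly increasing on the face $\|z_+\|=1$ and $\|z_-\|$ is strictly decreasing on the face $\|z_-\|=1$.

By Proposition \ref{param}, each initial value $z(t_1)$ with $\|z_+\|\leq1$ and $z_-=0$ comes from a unique $F\in\mathcal{S}$, and the curve $z(t)$ depends continuously on it. Suppose that all these curves leave the box. They do so transversally through the face $\|z_+\|=1$, so the exit time is continuous. The value of $z_+$ at the exit time then defines a retraction of a closed ball onto its boundary, which is impossible. Hence some curve stays in the box for all $t\geq t_1$. (If $B$ is negative definite, no curve can leave.)

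For the corresponding $F$ we have $t^{1/2}X_F\to X_0$, and $\|X_F\|\leq Ct_0^{-1/2}$ for $t\geq t_1$. For $T_1\leq t\leq t_1$, Lemma \ref{global} gives
\[
\|X_F(t)\|\leq Ce^{C\ep^2t_1}t_0^{-1/2}\leq Ct_0^{-1/4},
\]
because $\ep$ is small. By (\ref{supF}) we get $\sup|F|\leq Ct_0^{-1/4}$. So for large $t_0$ the form $F$ is a deformed instanton, and its asymptotics follow from Theorem \ref{thm1}. Letting $t_0\to\infty$ gives infinitely many of them.

(3) A cone with holonomy $\Spin(7)$ is not K\"ahler. So by Proposition \ref{unit} the maximum of $Q$ on the unit sphere is positive. If it is attained at $\theta$ then $\nabla Q(\theta)=4Q(\theta)\theta$, and we take $X_0=\theta/\sqrt{8Q(\theta)}$.
\end{proof}

\section{Deformed $\Spin(7)$-instantons on the spinor bundle of $S^4$}\label{sec5}

In this section $M$ is the Bryant-Salamon manifold. The complement of its zero section is $(0,\infty)\times S^7$, with $S^7=\Sp(2)/\Sp(1)$. We write the Maurer-Cartan form of $\Sp(2)$ as
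\[
\Theta=\begin{pmatrix}\sigma&-\bar\vt\\ \vt&\sigma'\end{pmatrix},
\]
where $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ and $\sigma'$ take values in $\mathrm{Im}\,\mathbb{H}$ and $\vt=(\vt_0,\dots,\vt_3)$ takes values in $\mathbb{H}$. The form $\sigma'$ corresponds to the isotropy group. For a cyclic permutation $(i,j,k)$ of $(1,2,3)$ the structure equations give
\[
d\sigma_i=-2\sigma_{jk}+2\om_i,\qquad\om_i:=\vt_{0i}-\vt_{jk}.
\]
The structure of \cite{BS} has metric $ds^2+u^2|\sigma|^2+v^2|\vt|^2$ and $4$-form
\[
\Phi=u^3ds\w\sigma_{123}+\tfrac12v^4\om_1^2+v^2\sum_i(u\,ds\w\sigma_i+u^2\sigma_{jk})\w\om_i .
\]
With $K:=u^2/v^2$, the condition $d\Phi=0$ and the initial conditions are
\[
u'=1-2K,\qquad v'=3u/v,\qquad u(0)=0,\quad v(0)=1.
\]
Thus $u$ is odd, $v$ is even, and $K=\frac15(1-v^{-10/3})$. In the coordinate $r=\sqrt5v/3$ the structure is AC with $\nu=10/3$. Its link is the squashed sphere
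\[
g_\Sigma=\tfrac9{25}(|\sigma|^2+5|\vt|^2),\qquad\vol_\Sigma=(\tfrac35)^3(\tfrac95)^2\,\sigma_{123}\w\tfrac12\om_1^2,
\]
for which $\kk=\fsp(2)\oplus\fsp(1)$, see \cite{FKMS}. The group $\Sp(2)\times\Sp(1)$ preserves both $\Phi$ and $r$, and its second factor rotates the $\sigma_i$.

\subsubsection{Invariant solutions}

The next result proves Theorem \ref{thm3} (1).

\begin{Prop}\label{invariant}
For each $y_0\in\R$ the initial value problem
\begin{equation}
y'=-\frac{4u}{v^2}\cdot\frac{(1-K)^2y^3}{1+K(2-K)y^2},\qquad y(0)=y_0,\label{odeBS}
\end{equation}
has a solution for all $s\geq0$, and $F=d(\frac12u^2y\,\sigma_1)$ is a smooth deformed instanton on $M$. Up to the action of $\Sp(1)$ these are all the $\Sp(2)$-invariant ones.
\end{Prop}
\begin{proof}
Consider the $\SU(4)$-structure with K\"ahler form $u\,ds\w\sigma_1+u^2\sigma_{23}+v^2\om_1$. For any function $y(s)$ the form $F=d(\frac12u^2y\sigma_1)$ is diagonal, with
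\[
\lm_1=(1-2K)y+\tfrac12uy',\qquad\lm_2=-y,\qquad\lm_3=\lm_4=Ky .
\]
As in Lemma \ref{normal}, it is a deformed instanton if and only if $\mathrm{Im}\prod(1+i\lm_j)=0$, that is
\[
\lm_1=\frac{(1-2K)y-K^2y^3}{1+K(2-K)y^2}.
\]
This is equivalent to (\ref{odeBS}). The right hand side of (\ref{odeBS}) is smooth and odd in $s$, also at $s=0$, and $|y|$ is non-increasing for $s\geq0$. So there is a unique global solution and it is even. The form $u^2\sigma_1$ is dual to a Killing field of $M$, so $F$ is smooth across the zero section.

Conversely, an $\Sp(2)$-invariant closed $2$-form is $d(\sum p_i(s)\sigma_i)$, and (\ref{d1}) says that $p_i'p_j=p_ip_j'$, see \cite[Section 6]{Fow}. On an interval where $(p_1,p_2,p_3)\neq0$ its direction is thus constant, and we arrive at the differential equation in (\ref{odeBS}). Non-zero solutions of that equation never vanish, so the interval is all of $(0,\infty)$. Finally $y=-\lm_2$ is bounded near $s=0$, so it has a limit $y_0$.
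\end{proof}

\subsubsection{The quartic of the squashed sphere}

Every $X\in\kk$ is conjugate to $(\Lambda,\ell i)$ with $\Lambda=\mathrm{diag}(ia_1,ia_2)$ and $a_1,a_2,\ell\in\R$. We put $p=a_1+a_2$, $q=a_1-a_2$ and $n=p^2+q^2$.

\begin{Prop}\label{QBS}
We have $\|X\|^2=\frac9{25}(\frac{13}{20}n+\ell^2)$ and
\begin{equation}
Q(X)=\frac{6}{4375}\Big(p^4+q^4+120p^2q^2-168\,\ell^2(p^2+q^2)+224\,\ell^4\Big).\label{Qsq}
\end{equation}
\end{Prop}
\begin{proof}
For $g\in\Sp(2)$ write
\[
g^{-1}\Lambda g=\begin{pmatrix}\mu&-\bar\zeta\\ \zeta&\gamma\end{pmatrix},\qquad Z:=|\zeta|^2 .
\]
Then $\al=\frac9{25}\tilde\al$ and $|X|^2=\frac9{25}\tilde f$, where
\[
\tilde\al=5\langle\zeta,\vt\rangle+\langle\mu+\ell i,\sigma\rangle,\qquad\tilde f=5Z+|\mu|^2+2\ell\mu_1+\ell^2 .
\]
Let $(z_1,z_2,z_0)\in S^4\subset\C\oplus\C\oplus\R$ be the image of the point under the Hopf map, so that $\Lambda$ rotates $z_1$ and $z_2$ with speeds $p$ and $q$. The metric $|\vt|^2$ is that of the sphere of radius $1/2$. Computing the length of this rotation field and the norms of the two columns of $g^{-1}\Lambda g$, we find
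\[
Z=\tfrac14(p^2|z_1|^2+q^2|z_2|^2),\qquad|\mu|^2=\tfrac n4+\tfrac12pqz_0-Z,\qquad|\gamma|^2=\tfrac n4-\tfrac12pqz_0-Z .
\]
The functions $z_0^2$, $|z_1|^2$, $|z_1|^4$ and $|z_1z_2|^2$ have mean values $\frac15$, $\frac25$, $\frac8{35}$ and $\frac4{35}$. In particular $\av Z=\frac n{10}$ and $\av|\mu|^2=\av|\gamma|^2=3\av\mu_1^2=\frac{3n}{20}$.

We first treat the terms of $Q$ involving $|X|^2$. The base of the squashed sphere is a round $S^4$ whose radius has square $9/20$. On the round $S^7$ the function $\mu_1$ has horizontal and vertical Laplace eigenvalues both equal to $8$. So $\tilde f$ is the sum of the following eigenfunctions of the Laplacian of $g_\Sigma$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
\text{function}&\frac{13}{20}n+\ell^2&\frac12pqz_0&4Z-\frac25n&2\ell\mu_1\\ \hline
\text{eigenvalue}&0&\frac{80}9&\frac{200}9&\frac{80}3\\
\text{mean square}&(\frac{13}{20}n+\ell^2)^2&\frac1{20}p^2q^2&\frac{12}{175}(p^4+q^4)-\frac{16}{175}p^2q^2&\frac15\ell^2n
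\end{array}
\]
This gives $\|X\|^2$, and also
\begin{equation}
\av(8\tilde f^2-3|d\tilde f|^2)=-\tfrac9{14}(p^4+q^4)+\tfrac{235}{21}p^2q^2-4\ell^2n+8\ell^4.\label{part1}
\end{equation}

Next we compute $\al\w d\al^3$. From $d(g^{-1}\Lambda g)=[g^{-1}\Lambda g,\Theta]$ and the structure equations we have
\[
d\mu=[\mu,\sigma]-2\,\mathrm{Im}(\bar\zeta\vt),\qquad d\zeta=\zeta\sigma+\gamma\vt-\vt\mu-\sigma'\zeta,\qquad d\vt=-\vt\w\sigma-\sigma'\w\vt .
\]
Over a given point we can choose $g$ so that $\zeta$ is real. With $\mu^\pm=\mu\pm\ell i$ and $\xi=\ell i-4\mu$, we then get
\[
\tilde\al=5\zeta\vt_0+\sum\mu_i^+\sigma_i,\qquad \tfrac12d\tilde\al=\sum\big(\mu^-_i\sigma_{jk}+\zeta\sigma_i\w\vt_i+5\gamma_i(\vt_{0i}+\vt_{jk})+\xi_i\om_i\big).
\]
Expanding, $\frac1{48}\tilde\al\w d\tilde\al^3=W\,\sigma_{123}\w\frac12\om_1^2$, where
\[
W=\langle\mu^+,\mu^-\rangle(|\xi|^2-25|\gamma|^2)+Z\langle\mu^+,\xi+5\gamma\rangle-5Z\langle\mu^-,\xi-5\gamma\rangle-5Z^2 .
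\]
Equivalently, $\frac16*(\al\w d\al^3)=(\frac9{25})^2\cdot\frac{40}{27}W$. The terms of $W$ which are odd in $\ell$ have mean zero by $\Sp(1)$-invariance. The determinant of $g^{-1}\Lambda g$ as a complex $4\times4$ matrix is independent of $g$, so
\[
Z^2-2Z\langle\mu,\gamma\rangle+|\mu|^2|\gamma|^2=|Z+\mu\gamma|^2=a_1^2a_2^2=\tfrac1{16}(n^2-4p^2q^2).
\]
Using this to eliminate $\langle\mu,\gamma\rangle$, we see that the even part of $W$ is
\[
16|\mu|^2(|\mu|^2+Z)-10(|\mu|^2|\gamma|^2-Z^2)-15a_1^2a_2^2+\ell^2(25|\gamma|^2-15|\mu|^2+6Z)-\ell^4 .
\]
The mean of $|\mu|^2(|\mu|^2+Z)$ is $\frac3{80}n^2+\frac1{20}p^2q^2$, and that of $|\mu|^2|\gamma|^2-Z^2$ is $\frac1{80}n^2-\frac1{20}p^2q^2$. Hence
\begin{equation}
\av W=-\tfrac{37}{80}n^2+\tfrac{101}{20}p^2q^2+\tfrac{21}{10}\ell^2n-\ell^4.\label{part2}
\end{equation}
Subtracting $\frac{40}{27}$ times (\ref{part2}) from (\ref{part1}) and multiplying by $\frac14(\frac9{25})^2$ gives (\ref{Qsq}).
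\end{proof}

We shall use only the following consequences of this formula.

\begin{Lemma}\label{signs}
Let $\{\kk_1,\kk_2\}=\{\fsp(2),\fsp(1)\}$.
\begin{enumerate}
\item If $X\in\kk_1\setminus\{0\}$, then $Q(X)>0$ and $\Hess Q(X)$ is negative definite on $\kk_2$.
\item If $\nabla Q(X)=cX$ with $c\geq0$, then $X\in\kk_1\cup\kk_2$. In particular $\nabla Q$ vanishes only at $0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By (\ref{Qsq}), for $X_i\in\kk_i$ we have $Q(X_1+X_2)=Q(X_1)+Q(X_2)-c_0\|X_1\|^2\|X_2\|^2$ with $c_0>0$, and $Q$ is positive on each $\kk_i\setminus\{0\}$. This proves (1). For (2), suppose that $\ell\neq0$ and $n\neq0$, and say $p^2\geq q^2$. The derivatives of $Q$ with respect to $\ell^2$ and $p^2$ must both be non-negative. Hence
\[
63n\leq168\ell^2\leq2p^2+120q^2\leq61n,
\]
which is absurd.
\end{proof}

\subsubsection{The moduli space}

\begin{proof}[Proof of Theorem \ref{thm3} (2)]
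Since $H^2(M,\R)=0$ and $F\neq0$, we are in case (2) of Theorem \ref{thm1}, with $X=X_F$. By Lemma \ref{signs} the direction $X/\|X\|$ approaches one of the two ideals, which we call $\kk_1$. Let $Y\in\kk_2$ and put $b=\mathcal{L}_YF$. This form is exact and solves (\ref{lin}), so $|\pi_7b|\leq C|F|^2|b|$. By Lemma \ref{reg} we have $\|b\|_t\to0$. Thus Proposition \ref{slave} applies to $b$ for large $T$, and $X_b\to0$. By equivariance $X_b=[Y,X]$, which lies in $\kk_2$.

Suppose that $b$ is slow. As $|h(b)|\leq o(1)|b|$, the estimates (\ref{e1}) and (\ref{e2}) give $\|b-F_{X_b(t)}\|_t=o(\|X_b(t)\|)$. By (\ref{hpi}) and (\ref{lin}),
\[
h(b)=h(\tfrac12*(F^2\w b))+O(e^{-\delta t}|b|).
\]
We insert this in (\ref{Xdot}) and replace $F$ and $b$ by $F_X$ and $F_{X_b}$. Differentiating the identity of Proposition \ref{cubic}, and using $e^{-\delta t}=o(\|X\|^2)$, we obtain
\[
\dot X_b=-\Hess Q(X)X_b+o(\|X\|^2\|X_b\|).
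\]
By Lemma \ref{signs} (1), the positive function $\|X_b\|$ is then eventually increasing. This contradicts $X_b\to0$.

So $b$ is fast, and Lemma \ref{fast} gives $\int_Mb\w b\w\Phi=0$. By Lemma \ref{tame} the integrand is negative wherever $b\neq0$. Hence $b=0$, and $F$ is invariant under the factor with Lie algebra $\kk_2$. If it were invariant under both factors, then $X$ would lie in the centre of $\kk$, which is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} (3)]
Take $\ep'\leq\min(\ep,1)$ as in Lemma \ref{gap}, which applies by Lemma \ref{signs}. Let $\mathcal{M}$ be the space of deformed instantons with $\sup|F|<\ep'$. By Lemma \ref{reg} we have $\mathcal{M}\subset\mathcal{S}$, and the induced topology is that of locally uniform convergence. The homeomorphism $F\mapsto X_F(T_1)$ from $\mathcal{S}$ to $\kk$ is equivariant under $\Sp(2)\times\Sp(1)$. By Lemma \ref{gap} and part (2), each $F\in\mathcal{M}$ is fixed by one of the factors. So the image of $\mathcal{M}$ lies in $\fsp(2)\cup\fsp(1)$.

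Conversely, let $F\in\mathcal{S}$ be such that $X_F(T_1)$ is small and lies in an ideal $\kk_1$. By injectivity $F$ is fixed by the other factor, so $X=X_F$ stays in $\kk_1$ for all time. There $\langle X,\nabla Q(X)\rangle=4Q(X)\geq c\|X\|^4$. As long as $X$ is small, (\ref{ode2}) gives
\[
\frac{d}{dt}\|X\|^2\leq-2c\|X\|^4+C\|X\|^6+Ce^{-\delta t}\|X\|^2\leq Ce^{-\delta t}\|X\|^2 .
\]
Hence $\|X(t)\|\leq C\|X(T_1)\|$ for all $t\geq T_1$. By (\ref{supF}) and Lemma \ref{reg} we conclude that $F\in\mathcal{M}$.
\end{proof}

\begin{Rem}\
\begin{enumerate}
\item On $\fsp(1)$ formula (\ref{Qsq}) gives $Q=\frac{64}{27}\|X\|^4$, and the form $F_X$ has $|y|=\frac{10}3\|X\|$. So Theorem \ref{thm1} predicts that $y^2\log r\to\frac{75}{128}$ for the non-flat solutions of Proposition \ref{invariant}. The same limit follows directly from (\ref{odeBS}), and it agrees with the Lambert function solutions on the cone in \cite[Theorem 6.2]{Fow}.
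\item By Lemma \ref{signs}, the critical points of $Q$ on the unit sphere with $Q\geq0$ form three orbits. They are given by $p=q=0$, by $q=\ell=0$, and by $p=q$, $\ell=0$. On each of them $Q>0$. So every non-flat deformed instanton on $M$ with $|F|\to0$ decays exactly at the rate $(\log r)^{-1/2}$, however large it is in the interior.
\item The bound on the comass enters the proof of Theorem \ref{thm3} (2) only through Lemma \ref{tame}. Without it we still obtain $\|\mathcal{L}_YF\|_t=O(e^{-5t})$ for all $Y$ in one of the two ideals. We do not know whether exact invariance can fail when the curvature is large, nor how far the $10$-dimensional branch extends.
\end{enumerate}
\end{Rem}

\end{document}
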